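\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\newtheoremstyle{claimstyle}{4pt}{4pt}{}{}{\scshape}{.}{ }{}
\theoremstyle{claimstyle}
\newtheorem{clm}{Claim}

\newcommand{\es}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{cr}}
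\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\Sol}{\varphi_{\mathrm{Sol}}}
\newcommand{\Coh}{\varphi_{\mathrm{Coh}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fo}{\mathsf{F}}
\newcommand{\Go}{\mathsf{G}}
\newcommand{\sats}{\models}
\newcommand{\sub}{\subseteq}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\univ}[1]{\lfloor #1\rfloor}

\title{Failure of ordinal-real definability in non-tame $L[\es]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a short extender mouse modelling $\ZFC$. Schlutzenberg proved that if $M$ is tame then it satisfies ``$V=\HOD_x$ for some real $x$'', and asked whether tameness can be dropped. We show that it cannot. Assuming that the sharp operator for a strong cardinal below a Woodin cardinal is total, the inner model constructed from it is the universe of a mouse, and there every set of reals which is ordinal definable from a real is determined.

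From stronger hypotheses we then obtain a mouse whose universe is a Solovay model. So not even a countable sequence of ordinals can take the place of the real. The same mouse has a proper ground via $\sigma$-closed forcing, and its extender sequence above $\om_1$ is not definable over its universe. Both of these are impossible for tame mice.
\end{abstract}

\section{Introduction}

Let $M$ be a mouse modelling $\ZFC$, with universe $\univ{M}$ and extender sequence $\es^M$, and put $\mm^M=M|\om_1^M$. Answering a question of Steel, Schlutzenberg \cite[Theorem 1.1]{defE} defined $\es^M$ over $\univ{M}$ from $\mm^M$. Thus
\begin{equation}\label{eqn:HOD_m}
\univ{M}\sats\text{``}V=\HOD_{\mm^M}\text{''}.
\end{equation}
This paper deals with three questions on how far the parameter is needed:
\begin{enumerate}[label=--]
\item Can $\mm^M$ be replaced in (\ref{eqn:HOD_m}) by a real, or at least by a countable sequence of ordinals?
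\item Can the tail $\es^M\rest[\om_1^M,\OR^M)$ be defined with no parameter at all?
\item Must every $\sigma$-closed ground of $\univ{M}$ be trivial?
\end{enumerate}

A premouse is \emph{tame} if no extender $E$ on its sequence overlaps an ordinal which is Woodin in the level where $E$ is indexed. For tame $M$, Schlutzenberg \cite[Corollary 1.2, Theorems 1.3 and 4.7]{odle}, building on Schindler and Steel \cite{sile}, answered all three questions positively. Beyond tameness he obtained ``$V=\HOD$'' in many minimal mice, and an analysis of $\HOD$ above $\om_3$ in general, from a hypothesis on $\star$-translations which he has since verified in the preprint \cite{star}. Whether a real parameter suffices for every mouse was left open, in the introduction of \cite{defE} and as Question 1(a) of \cite{odle}.\footnote{In the arXiv version that question is printed with $H$ on the left side of the equation. The comments following it show that $\univ{M}$ is meant.}

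We answer this question negatively, using only a strong cardinal lying below a Woodin cardinal. Let $M_\ws^\#(x)$ be the sharp of the minimal proper class $x$-mouse with such a pair of cardinals (see \ref{dfn:ws}).

\begin{tm}\label{tm:main}
Suppose that $M_\ws^\#(x)$ exists and is iterable for every real $x$, and let $\Fo(x)$ be the real coding it. Then $L[\Fo]$ is the universe of an iterable proper class premouse, and
\[ L[\Fo]\sats\text{``for every real $y$, every $\OD_y$ set of reals is determined''}.\]
\end{tm}

A non-determined set can be defined from any wellorder of $\RR$, so:

\begin{cor}\label{cor:main}
Under the same hypothesis, there is a mouse $N\sats\ZFC$ in whose universe no wellorder of the reals is ordinal definable from a real. In particular, $\mm^N$ is not definable over $\univ{N}$ from reals and ordinals, and $\univ{N}\sats$ ``$V\neq\HOD_x$ for every real $x$''.
\end{cor}

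One might still hope that a countable sequence of ordinals always suffices. The second theorem rules this out, and answers the other two questions as well. It uses the following determinacy hypothesis (the games are recalled in \ref{dfn:game}):
\begin{enumerate}[label=(D)]
\item For every sentence $\varphi$, the game ending at $\om_1$ in $L$ of the play, with payoff ``$L[\text{play}]\sats\varphi$'', is determined.
\end{enumerate}
Neeman \cite[Chapter 7]{long} proved (D) from an iterable sharp for a Woodin limit of Woodin cardinals. That large cardinal is smaller than the one assumed below. We list (D) separately because iterability in \cite{long} is formulated for coarse trees.

\begin{tm}\label{tm:Solovay}
Assume \textup{(D)}, and that there is a countable iterable premouse modelling $\ZFC$ + ``there is a measurable Woodin cardinal''. Then there is an iterable proper class premouse $N$ such that:
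\begin{enumerate}
\item\label{item:Sol} $\univ{N}$ is a $\Coll(\om,{<\lambda})$-extension of an inner model of $\ZFC$ in which $\lambda$ is inaccessible. So in $\univ{N}$, every set of reals definable from a countable sequence of ordinals is Lebesgue measurable, and $V\neq\HOD_s$ for all $s\in{}^\om\OR$.
\item\label{item:Coh} $\univ{N}$ is obtained from a ground by adding a Cohen subset of $\om_1$.
\item\label{item:tail} In $\univ{N}$, no set of cardinality $\leq\aleph_1$ which has $\mm^N$ as an element is definable from a countable sequence of ordinals. Neither is $\es^N\rest[\om_1^N,\OR)$.
\end{enumerate}
\end{tm}

So (\ref{eqn:HOD_m}) is optimal for mice in general: a set of $\aleph_1$ ordinals always suffices as parameter, and countably many ordinals may not. Part \ref{item:tail} also applies to the set $\mathscr{P}^N$ of \cite[Definition 5.1]{odle}, which has size $\leq\aleph_1$ and contains $\mm^N$. Hence both conclusions of \cite[Theorem 1.3]{odle} fail for $N$.

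The proof of Theorem \ref{tm:main}, in \S\S\ref{sec:ws},\ref{sec:LF}, ends with the game which Kechris and Solovay \cite{KS} used to get $\OD$-determinacy in $L[x]$. The difficulty is to allow every real of the model as a parameter. Given $y$, we collapse $\kappa^+$ over $M_\ws(y)$, where $\kappa$ is the strong cardinal. Each bit of $\Fo$ then becomes universally Baire up to the Woodin cardinal, although $\Fo$ itself does not. This step is modelled on Woodin's construction of absolutely complementing trees from a strong cardinal (see \cite{dmt}); the same collapse is used by Sargsyan and Trang \cite{sealing}, and the use of overlapping extenders to generate mice over larger sets goes back at least to Steel \cite{dmatm}. We then cover the bits of $\Fo$ by a sequence $\Go$ which the extension does have, and which computes no more than $\Fo$ does, modulo a real of $L[\Fo]$.

Theorem \ref{tm:Solovay} is proved in \S\S\ref{sec:cones},\ref{sec:grounds}, independently of Theorem \ref{tm:main}. Hypothesis (D) gives an analogue of Martin's cone theorem for certain inner models. The idea of closing such models under Neeman's strategies is from Woodin's consistency proof for the determinacy of definable games of length $\om_1$ (see \cite[\S7F]{long}). We show that, in suitable background universes, every cone contains a Solovay model, and every cone contains the universe of a mouse. The two facts are joined by $\Sigma^2_1$-absoluteness.

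\subsection{Conventions and notation}

Premice have Mitchell--Steel indexing, and notation is as in \cite{odle}; see \cite{outline} for comparison, condensation and genericity iterations. The active extender of $P$ is $F^P$. \emph{Iterable} means iterable for all set length stacks of normal trees, so our counterexamples are certainly $(0,\om_1+1)$-iterable. An \emph{$\om$-mouse} is a sound iterable premouse projecting to $\om$. An ordinal $\eta$ is a \emph{strong cutpoint} of $P$ if no extender $E$ of $P$ has $\crit(E)\leq\eta<\lh(E)$. Strong and Woodin cardinals of premice are understood to be witnessed by the extender sequence. Ordinal definability always refers to the language with $\in$ alone.

For $\Go:\RR\to\mathcal{P}(\om)$ and $p\in\RR$, $L[\Go,p]$ is constructed from $p$ and the predicate $\{(x,e)\mid e\in\Go(x)\}$. It is the least inner model which contains $p$, is closed under $\Go$, and contains the restriction of $\Go$ to its reals. Trees $T,T'$ are \emph{$\delta$-complementing} if they project to complementary sets in every $\Coll(\om,\delta)$-extension.

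\section{A strong cardinal below a Woodin cardinal}\label{sec:ws}

\begin{dfn}\label{dfn:ws}
Let $\ws$ be the statement ``there are $\kappa<\delta$ with $\kappa$ strong and $\delta$ Woodin''. A \emph{ws-premouse} is an active premouse $P$, possibly over a real, such that $P|\crit(F^P)\sats\ws$ and no active proper segment of $P$ has this property. A \emph{ws-mouse} is a countable iterable ws-premouse. We write $\kappa^P$ for the least strong cardinal of $P|\crit(F^P)$, and $P^\infty$ for the proper class premouse left behind by iterating $F^P$ out of the universe. Finally, $M_\ws^\#(x)$ is the sound ws-mouse over $x$, and $M_\ws(x)=M_\ws^\#(x)^\infty$.
\end{dfn}

Throughout \S\S\ref{sec:ws},\ref{sec:LF} we assume that $M_\ws^\#(x)$ exists for all reals $x$.

The usual facts about sharps apply. The active extender of a ws-mouse $P$ is a normal measure. The critical points of its iteration form a club class of indiscernibles for $P^\infty$, over parameters in $P|\crit(F^P)$. This class contains all uncountable cardinals, and $P^\infty|\alpha\elem P^\infty$ for each $\alpha$ in it. A $\Sigma_1$-elementary map $P\to Q$ between ws-mice extends to an elementary map $P^\infty\to Q^\infty$ which fixes every uncountable cardinal.

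The strong cutpoints of $P$ are cofinal in $\kappa^P$. For no $\alpha<\kappa^P$ is strong up to $\kappa^P$, so the indices of the extenders with critical point $\alpha$ are bounded in $\kappa^P$. If $\eta<\kappa^P$ is a cardinal of $P$ closed under these bounds, and of cofinality $\om$ in $P$, then $\eta^{+P}$ is a strong cutpoint. When $\eta<\kappa^P$ is a strong cutpoint and $g\sub\Coll(\om,\eta)$ is $P$-generic, we regard $P^\infty[g]$ as a premouse over a real coding $(P|\eta,g)$. As such it is iterable, satisfies $\ws$, and has the same indiscernibles.

\begin{dfn}\label{dfn:F}
Let $\left<\chi_n\right>_{n<\om}$ list recursively the formulas in the language of premice over a real, and let $\chi_{n'}$ be the negation of $\chi_n$. Let $\vec{\aleph}$ denote $(\aleph_1,\ldots,\aleph_k)$, as computed in $V$, with $k$ suited to the formula at hand. Set
\[ B_n=\{x\in\RR\mid M_\ws(x)\sats\chi_n(\vec{\aleph})\},\qquad
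\Fo(x)=\{n\mid x\in B_n\}.\]
\end{dfn}

As with any sharp, $\Fo(x)$ and $M_\ws^\#(x)$ are uniformly constructible from one another. To compute $\Fo(x)$ inside other ws-mice we need a background construction which inherits strong cardinals. We use Steel's local $K^c$-construction \cite{localKc}, relativized to reals. (See Schlutzenberg \cite{inherit} for a discussion, and for a construction with these properties in a coarse background.)

\begin{fact}\label{fact:K}
Let $R$ be an iterable proper class premouse over a real, and $x\in\RR^R$. There is a proper class $x$-premouse $K^R(x)$, definable over $R$ from $x$ uniformly in $(R,x)$, whose proper segments are $(\om,\om_1+1)$-iterable, and in which every strong cardinal of $R$ is strong and every Woodin cardinal of $R$ is Woodin.
\end{fact}

The construction is only needed up to its first ws-level, if there is one, so the level of superstrong extenders plays no role.

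\begin{lem}\label{lem:rel}
There is a recursive map $\chi\mapsto\chi^*$ with the following property. Let $P$ be a ws-mouse. Let $R=P^\infty$, or $R=P^\infty[g]$ where $g\sub\Coll(\om,\eta)$ is $P$-generic and $\eta<\kappa^P$ is a strong cutpoint. Then for all $x\in\RR^R$ and $n<\om$,
\[ x\in B_n\iff R\sats\chi_n^*(x,\vec{\aleph}).\]
\end{lem}
\begin{proof}
Let $\chi^*(x,\vec{v})$ say: ``if $K(x)$ has a segment $Q$ which is a ws-premouse then $Q^\infty\sats\chi(\vec{v})$, and otherwise $K(x)\sats\chi(\vec{v})$''. A segment as in the first clause is $M_\ws^\#(x)$, by comparison. So assume that $K^R(x)$ has none. Put
\[ K_0=K^R(x)|\om_1\elem K^R(x),\qquad K_1=M_\ws(x)|\om_1\elem M_\ws(x).\]
Both satisfy $\ZFC+\ws$, and no segment of either, or of an iterate of either, is a ws-premouse. So in their comparison:
\begin{enumerate}[label=($*$)]
\item if an extender $E$ is used from a model $S$, then $S|\crit(E)\not\sats\ws$.
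\end{enumerate}
As usual for premice of height $\om_1$, the comparison takes at most $\om_1$ steps, and on one side produces a non-dropping iterate $Q$ of height $\om_1$ which is a segment of the last model on the other side. Then $Q\sats\ws$, so by the initial segment condition, $Q|\mu\sats\ws$ for all sufficiently large $Q$-inaccessibles $\mu$. If the comparison took $\om_1$ steps, the critical points along one of the main branches would be cofinal in $\om_1$, against ($*$). So it is countable. The other side therefore cannot drop, as its last model is uncountable, and that model has height $\om_1$. We get elementary iteration maps $i_0:K_0\to Q$ and $i_1:K_1\to Q$.

Let $C$ be the club of all $\alpha<\om_1$ which are indiscernibles for both $R$ and $M_\ws(x)$ and are closed under $i_0$ and $i_1$. Let $\alpha\in C$ and $l\in\{0,1\}$. Then $\alpha$ is regular in $K_l$ and $K_l|\alpha\sats\ws$. By ($*$), no image of $\alpha$ is a critical point along the main branch. So $i_l$ is continuous at $\alpha$, and $i_l(\alpha)=\alpha$. Hence increasing tuples from $C$ have the same type in $K_0$ as in $K_1$. The lemma follows by indiscernibility.
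\end{proof}

\begin{dfn}\label{dfn:tau}
For a ws-mouse $P$, let $\tau_n^P$ be the set of triples $(\eta,q,\dot{x})\in P|\kappa^P$ such that $\eta$ is a strong cutpoint of $P$, $\dot{x}$ is a $\Coll(\om,\eta)$-name for a real, and $q$ forces $\chi_n^*(\dot{x},\vec{\aleph})$ over $P^\infty$.
\end{dfn}

Each $\tau_n^P$ is an element of $P|(\kappa^P)^{+P}$, and $\left<\tau^P_n\right>_{n<\om}\in L[P]$. A $\Sigma_1$-elementary map $P\to Q$ of ws-mice sends $\tau_n^P$ to $\tau_n^Q$. By Lemma \ref{lem:rel}, for $\eta,\dot{x}$ as above and $P$-generic $g\sub\Coll(\om,\eta)$,
\begin{equation}\label{eqn:term}
\dot{x}^g\in B_n\iff\exists q\in g\ [(\eta,q,\dot{x})\in\tau_n^P].
\end{equation}

\begin{lem}\label{lem:LF_mouse}
$L[\Fo]$ is the universe of an iterable proper class premouse.
\end{lem}
\begin{proof}
Let $R$ be an $\om$-mouse and $t_R$ the real given by its fine structural theory. By the standard translation between mice over $t_R$ and mice extending $R$, we can reorganize $M_\ws^\#(t_R)$ as an $\om$-mouse $R^+$ with $R\pins R^+$ and with the same universe.

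Start with $R_0=M_\ws^\#$, and take stacks at limit stages. Given $R_\alpha$, let $R$ be the least level $\mathcal{J}_\beta(R_\alpha)$, $\beta\geq0$, which projects to $\om$, and set $R_{\alpha+1}=R^+$. (Here $R=R_\alpha$ unless $\alpha$ is a limit. In the limit case the core of $R$ contains all reals of $R$, by universality, so it is again a level over $R_\alpha$, and equals $R$ by minimality. So $R$ is an $\om$-mouse.) The process stops, for lack of such a level, at some limit $\theta\leq\om_1$. Then $N=L[R_\theta]$ is a premouse with $\mm^N=R_\theta$. It is iterable, because a non-trivial tree on it drops at once to a segment of some $R_{\alpha+1}$.

The recursion can be carried out in $L[\Fo]$, so $\univ{N}\sub L[\Fo]$. Conversely, every real $x$ of $N$ belongs to some $R_{\alpha+1}$, and Lemma \ref{lem:rel} computes $\Fo(x)$ from $x$ and $R_{\alpha+1}$, uniformly and absolutely. So $N$ is closed under $\Fo$ and $\Fo\rest\RR^N\in N$, which gives $L[\Fo]\sub\univ{N}$.
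\end{proof}

\section{Ordinal-real definability in $L[\Fo]$}\label{sec:LF}

We will use the following theorem of Neeman \cite[\S6]{detLR}.

\begin{fact}\label{fact:det}
If $\delta$ is Woodin and $T,T'$ are $\delta$-complementing trees, then $p[T]$ is determined.
\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Write $N=L[\Fo]$ and fix $y\in\RR^N$. By Lemma \ref{lem:LF_mouse}, it remains to prove $\OD_y$-determinacy in $N$. Let
\[ A=M_\ws^\#(y),\quad W=A^\infty,\quad\kappa=\kappa^A,\quad H=W|\kappa^{+W},\quad\tau_n=\tau_n^A,\]
and let $\delta>\kappa$ be Woodin in $W$. Since $A$ is countable in $N$, we can fix a $W$-generic $h\sub\Coll(\om,\kappa^{+W})$ in $N$. So $W[h]\sub L[A,h]\sub N$, and in $W[h]$, $H$ is countable and $\delta$ is Woodin.

Let $i:A\to A'$ come from a countable non-dropping iteration, via the strategy for $A$, with all critical points above $\kappa^{+W}$. Writing $W'=(A')^\infty$, it extends to an elementary $i:W[h]\to W'[h]$. If $g\sub\Coll(\om,i(\delta))$ is $W'[h]$-generic, we call $W'[h][g]$, together with $i$, a \emph{test model}. By Woodin's genericity iteration, every real belongs to a test model.

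A tree $T\in W[h]$ \emph{captures} a set $Y\sub\RR$ if for every test model,
\[ p[i(T)]\cap W'[h][g]=Y\cap W'[h][g].\]
A tree captures at most one set. Call $Y$ \emph{captured} if $Y$ and $\RR\setminus Y$ are captured by trees $T,T'\in W[h]$. Taking $i=\mathrm{id}$ shows that such $T,T'$ are $\delta$-complementing in $W[h]$.

\begin{clm}\label{clm:strategy}
If $Y$ is captured, then there is a strategy $\sigma\in W[h]$ which, in $V$, is winning for one of the players in the game with payoff $Y$.
\end{clm}
\begin{proof}
Let $T,T'$ capture $Y$ and its complement. By Fact \ref{fact:det}, $W[h]$ has a winning strategy $\sigma$ for the game with payoff $p[T]$; say it is for player I. The tree searching for a play by $\sigma$ in $p[T']$ is wellfounded, and hence so is its image under each $i$. So no play by $\sigma$ lies in any $p[i(T')]$. As each play belongs to a test model, each play by $\sigma$ is in $Y$. The case of player II is symmetric.
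\end{proof}

Now we use that $\kappa$ is strong past $\delta$. Fix $E\in\es^A$ with $\crit(E)=\kappa$ and $\lh(E)>\delta^{+W}$, and let $j_E$ be its ultrapower map. For $\tau\in H$, let $S_\tau$ be the tree searching for a real $x$ together with:
\begin{enumerate}[label=--]
\item (a code for) a countable transitive structure $\bar{H}$,
\item elementary maps $k:H\to\bar{H}$ and $\pi:\bar{H}\to j_E(H)$ with $\pi\circ k=j_E\rest H$,
\item a triple $(\eta,q,\dot{x})\in k(\tau)$ and an $\bar{H}$-generic $\bar{g}\sub\Coll(\om,\eta)$ with $q\in\bar{g}$ and $\dot{x}^{\bar{g}}=x$.
\end{enumerate}
These trees are formed using the enumeration of $H$ given by $h$, and $\left<S_\tau\right>_{\tau\in H}\in W[h]$.

\begin{clm}\label{clm:bits}
$S_{\tau_n}$ captures $B_n$, for each $n<\om$.
\end{clm}
\begin{proof}
Fix a test model $W'[h][g]$, with $i:A\to A'$. Let $U=\Ult_0(A',i(E))$ and let $j:A'\to U$ be the ultrapower map. Then $U$ is a ws-mouse. Since $i$ is the identity on $H\cup\{H\}$, the tree $i(S_{\tau_n})$ performs the search above with $j$ in place of $j_E$. Also $\kappa^U=j(\kappa)$ and $\tau_n^U=j(\tau_n)$.

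Suppose $x\in p[i(S_{\tau_n})]$, as witnessed by $\bar{H},k,\pi,\eta,q,\dot{x},\bar{g}$. Let
\[ Z=\{j(f)(\pi(a))\mid a\in[k(\kappa)]^{<\om},\ f\in A',\ \mathrm{dom}(f)=[\kappa]^{|a|}\}.\]
By \L o\'s' theorem, $Z$ is a cofinal $\Sigma_0$-elementary substructure of $U$, and so is $\Sigma_1$-elementary. Its transitive collapse $\bar{U}$ is therefore a ws-mouse. We claim that
\[ Z\cap(U|\kappa^U)=\rg(\pi)\cap(U|\kappa^U).\]
For if $j(f)(\pi(a))\in U|\kappa^U$, we may take $f$ to have values in $A'|\kappa$. Then $f\in H$, and $j(f)(\pi(a))=\pi(k(f)(a))$. For the other inclusion, use a bijection $f\in H$ from $\kappa$ onto $A'|\kappa$.

It follows that $\bar{U}|\kappa^{\bar{U}}=\bar{H}|k(\kappa)$ and $\tau_n^{\bar{U}}=k(\tau_n)$. So $\bar{g}$ is $\bar{U}$-generic, and (\ref{eqn:term}), applied to $\bar{U}$, gives $x\in B_n$.

Conversely, let $x\in B_n\cap W'[h][g]$. The models $U$ and $W'$ have the same subsets of $i(\delta)$, so $h\times g$ is $U$-generic and $x\in U[h][g]$. Take a strong cutpoint $\eta$ of $U$ with $i(\delta)^{+U}<\eta<\kappa^U$, and a $U$-generic $\bar{g}\sub\Coll(\om,\eta)$ with $h,g\in U[\bar{g}]$. By (\ref{eqn:term}) there is $(\eta,q,\dot{x})\in j(\tau_n)$ with $q\in\bar{g}$ and $\dot{x}^{\bar{g}}=x$. As $j(H)$ is countable in $V$, we may take $\bar{H}=j(H)$, $k=j\rest H$ and $\pi=\mathrm{id}$. So $x\in p[i(S_{\tau_n})]$.
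\end{proof}

The sequence $\left<\tau_n\right>_{n<\om}$ is not in $W[h]$, as it would compute $\Fo(y)$. The next claim supplies a substitute.

\begin{clm}\label{clm:G}
There are sets $C_e\sub\RR$, a sequence $\left<T_e,T'_e\right>_{e<\om}\in W[h]$ and a real $c\in N$ such that, with $\Go(x)=\{e\mid x\in C_e\}$:
\begin{enumerate}[label=(\roman*)]
\item $T_e$ captures $C_e$ and $T_e'$ captures $\RR\setminus C_e$, for each $e$;
\item $L[\Go,p]=N$ for every $p\in\RR^N$ with $c\leq_T p$.
\end{enumerate}
\end{clm}
\begin{proof}
Work first in $W[h]$. The projections of $\delta$-complemented trees are closed under continuous preimages and Boolean operations. They have the Baire property \cite{FMW}, and are determined by Fact \ref{fact:det}. So by Wadge's lemma and the Martin--Monk theorem, they are prewellordered by
\[ Y\leq_{\mathrm{w}}Y'\iff Y\text{ is a continuous preimage of }Y'\text{ or of }\RR\setminus Y'.\]
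Let $D$ be the countable set of pairs $(\tau,\tau')\in H^2$ such that $S_\tau,S_{\tau'}$ are $\delta$-complementing, prewellordered by comparing the sets $p[S_\tau]$.

By Claim \ref{clm:bits}, $(\tau_n,\tau_{n'})\in D$ for all $n$. Now, in $V$, define
\[ D_0=\{(\tau,\tau')\in D\mid\exists n\ W[h]\sats p[S_\tau]\leq_{\mathrm{w}}p[S_{\tau_n}]\}.\]
This is an initial segment of a prewellorder in $W[h]$, so it consists of the elements of $D$ of rank less than some ordinal. Therefore $D_0\in W[h]$. Let $\left<T_e,T'_e\right>_{e<\om}\in W[h]$ list the pairs $(S_\tau,S_{\tau'})$ with $(\tau,\tau')\in D_0$.

Since $\left<\tau_n\right>_{n<\om}\in L[A]$, we can choose in $L[A,h]$ sequences $\left<e_n\right>_{n<\om}$ and $\left<n_e,f_e\right>_{e<\om}$, each $f_e$ being a continuous function coded in $W[h]$, such that
\[ T_{e_n}=S_{\tau_n}\qquad\text{and}\qquad W[h]\sats p[T_e]=f_e^{-1}(p[S_{\tau_{n_e}}]).\]
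(Complements are covered by passing from $n$ to $n'$.) Let $c\in N$ code these sequences, and put $C_e=f_e^{-1}(B_{n_e})$.

Fix $e$ and write $n=n_e$. In $W[h]$, the set $p[T_e]$ is disjoint from $f_e^{-1}(p[S_{\tau_{n'}}])$, and $p[T'_e]$ is disjoint from $f_e^{-1}(p[S_{\tau_n}])$. These statements assert the wellfoundedness of certain trees, so they hold in $V$ of the images under any $i$. In a test model, $i(T_e)$ and $i(T'_e)$ project to complements. So (i) follows from Claim \ref{clm:bits}. In particular $C_{e_n}=B_n$, since the same tree captures both sets. Thus for all reals $x$,
\[ e\in\Go(x)\iff n_e\in\Fo(f_e(x)),\qquad n\in\Fo(x)\iff e_n\in\Go(x).\]
Hence $L[\Go,p]=L[\Fo,p]$ whenever $c\leq_Tp$. If also $p\in N$, this model is $N$.
\end{proof}

\begin{clm}\label{clm:payoff}
For each formula $\varphi$, the set $Y_\varphi=\{p\mid L[\Go,y\oplus p]\sats\varphi(y,p)\}$ is captured.
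\end{clm}
\begin{proof}
Given $p$ and a limit ordinal $\gamma$, let $X_\gamma$ be the $\gamma$th level of $L[\Go,y\oplus p]$, taken together with its predicate. If every real of $L(X_\gamma)$ is in $X_\gamma$, then $L(X_\gamma)$ is closed under $\Go$ and contains the restriction of $\Go$ to its reals, so $L(X_\gamma)=L[\Go,y\oplus p]$. A \emph{$\varphi$-certificate} for $p$ is a real coding a pair $(X_\gamma,X_\gamma^\#)$ such that, according to $X_\gamma^\#$, all reals of $L(X_\gamma)$ are in $X_\gamma$ and $L(X_\gamma)\sats\varphi(y,p)$. If $p$ has a $\varphi$-certificate, then $p\in Y_\varphi$.

Being a $\varphi$-certificate for $p$ is the conjunction of a $\Pi^1_2(y)$ condition with the requirement that the predicate of the coded structure $X$ is correct:
\begin{equation}\label{eqn:correct}
\text{for all }x\in\RR^X\text{ and }e<\om,\quad X\sats\text{``}e\in\Go(x)\text{''}\iff x\in C_e.
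\end{equation}
Because $W$ has a strong cardinal, every set has a sharp in $W$ and in its set generic extensions. So $W[h]$ has a Martin--Solovay tree \cite{MS} which, in each $\Coll(\om,\delta)$-extension, projects to the set defined there by our $\Pi^1_2(y)$ condition. Combine it with $\left<T_e,T'_e\right>_{e<\om}$, using the usual operations on trees for countable unions and intersections, Borel preimages and projections. This gives $T\in W[h]$ which, in each such extension, projects to the set of $p$ having a $\varphi$-certificate there, where $C_e$ in (\ref{eqn:correct}) is read as $p[T_e]$. By elementarity, Claim \ref{clm:G}(i) and Shoenfield absoluteness, in a test model $i(T)$ projects to the set of $p$ which have a true $\varphi$-certificate in that model.

It remains to find such a certificate when $p\in Y_\varphi$ lies in the test model. Work there. By Claim \ref{clm:G}(i), the restriction of $\Go$ is a set, so $L[\Go,y\oplus p]$ is an inner model. Take $\gamma$ with all of its reals in $X_\gamma$, and collapse a countable elementary hull containing $y,p,X_\gamma$ and $X_\gamma^\#$. Reals are not moved, so the collapsed predicate is still correct. The pair therefore collapses to $(X_{\bar{\gamma}},X_{\bar{\gamma}}^\#)$ for some countable $\bar{\gamma}$, and any code for it is a $\varphi$-certificate.

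So $T$ captures $Y_\varphi$. The same argument applies to $\neg\varphi$.
\end{proof}

We finish with the Kechris--Solovay game. Suppose that $N$ has a non-determined $\OD_y$ set of reals, and let $Z$ be the least one in the canonical wellorder of $\OD_y^N$. Let player I play reals $u,u'$ and player II play reals $v,v'$, each giving one digit of both reals at each turn. Let $p$ code the whole play, and $u*v=\left<u(0),v(0),u(1),\ldots\right>$. Player I wins iff
\[ L[\Go,y\oplus p]\sats\text{``there is a least non-determined $\OD_y$ set, and $u*v$ is in it''}.\]
By Claims \ref{clm:payoff} and \ref{clm:strategy}, one player has a winning strategy $\sigma\in W[h]\sub N$.

Suppose it is player I. Define in $N$ a strategy for I in the game with payoff $Z$, by following $\sigma$ while pretending that $v'=c$. For every $v\in N$, the resulting $p$ is in $N$ and computes $c$. So $L[\Go,y\oplus p]=N$ by Claim \ref{clm:G}(ii), and $u*v\in Z$. Thus I wins the game with payoff $Z$ in $N$. If $\sigma$ is for player II, pretending that $u'=c$ shows likewise that II wins it. Both cases contradict the choice of $Z$.
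\end{proof}

\begin{rem}
The order of the two large cardinals is essential. The trees $S_\tau$ exist only after $\kappa^+$ is collapsed, and Fact \ref{fact:det} needs a Woodin cardinal which survives this collapse and lies below $\lh(E)$. Such an $E$ is just what tameness forbids.
\end{rem}

\section{Cones of inner models}\label{sec:cones}

\begin{dfn}\label{dfn:game}
A sequence of reals $\vec{z}=\left<z_\xi\right>_{\xi<\gamma}$ is \emph{complete} if $\gamma$ is uncountable in $L[\vec{z}]$, but each $\xi<\gamma$ is countable in $L[\vec{z}\rest\xi]$. So $\gamma=\om_1^{L[\vec{z}]}$. For a sentence $\varphi$, the game $\mathcal{G}_\varphi$ of hypothesis (D) is played in rounds. In round $\xi$ the players alternate integers to produce a real $r_\xi$. The game ends as soon as the sequence $\vec{r}$ produced is complete, and I wins iff $L[\vec{r}]\sats\varphi$.

A \emph{run model} is a model $K=L[\vec{z}]$ with $\vec{z}$ countable and complete. For $\sigma\sub\HC$, we say that $K$ is \emph{above $\sigma$} if $\sigma\cap\HC^K\in K$. A sentence \emph{holds on a cone} if, for some $\sigma\sub\HC$, it holds in every run model above $\sigma$.
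\end{dfn}

If two sentences hold on a cone then so does their conjunction, as witnessed by the disjoint union of the two sets $\sigma$. In each universe where we evaluate these notions, every real will have a sharp, so that $L_{\om_1}[\vec{z}]\elem L[\vec{z}]$ for countable $\vec{z}$. Thus ``$\varphi$ holds on a cone'' says that there is $\sigma$ such that $(\HC,\in,\sigma)$ satisfies a certain first order sentence. It is therefore $\Sigma^2_1$.

\begin{lem}\label{lem:cone}
If $\mathcal{G}_\varphi$ is determined, then $\varphi$ or $\neg\varphi$ holds on a cone.
\end{lem}
\begin{proof}
Let $\sigma$ be the restriction of a winning strategy to countable positions, and let $K=L[\vec{z}]$ be a run model above $\sigma$, with $\vec{z}$ complete of length $\gamma$. Play $\sigma$ against the opponent whose moves in round $\xi$ spell out $z_\xi$. Since $\sigma\cap\HC^K\in K$ and $\gamma=\om_1^K$, the first $\gamma$ rounds can be computed in $K$. Each $\xi<\gamma$ is countable in $L[\vec{z}\rest\xi]\sub L[\vec{r}\rest\xi]$, so the game does not end earlier. We have $L[\vec{r}\rest\gamma]=K$, so it ends at $\gamma$. Hence $K\sats\varphi$ if $\sigma$ is for I, and $K\sats\neg\varphi$ if $\sigma$ is for II.
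\end{proof}

\begin{lem}\label{lem:stop}
If there is a measurable cardinal, then every sequence of reals $\vec{z}$ of length $\om_1$ has a countable complete initial segment.
\end{lem}
\begin{proof}
Collapse a countable elementary hull containing $\vec{z}$ and a normal measure, and iterate the measure through the ordinals. This leaves an inner model which contains $\vec{z}\rest\gamma$ and whose $\om_1$ is $\gamma$, where $\gamma$ is the intersection of the hull with $\om_1$. Now take the least $\gamma$ which is uncountable in $L[\vec{z}\rest\gamma]$.
\end{proof}

\begin{dfn}
Let $\Sol$ say that for some $X\sub\om_1$, the ordinal $\lambda=\om_1$ is inaccessible in $L[X]$, and $V$ is a $\Coll(\om,{<\lambda})$-extension of $L[X]$. Let $\Coh$ say that for some $X\sub\om_1$, $V$ is a generic extension of $L[X]$ by $(2^{<\om_1})^{L[X]}$.
\end{dfn}

\begin{lem}\label{lem:Levy}
Let $\lambda$ be inaccessible and below a measurable cardinal, and let $G\sub\Coll(\om,{<\lambda})$ be $V$-generic. Then in $V[G]$, above each $\sigma\sub\HC$ there is a run model of $\Sol$ and a run model of $\Coh$.
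\end{lem}
\begin{proof}
Let $\dot{\sigma}$ be a name for $\sigma$. For each name $\tau\in V_\lambda$, let $f(\tau)$ be a maximal antichain of conditions deciding ``$\tau\in\dot{\sigma}$'', labelled with their decisions. By the $\lambda$-cc, $f(\tau)\in V_\lambda$. Fix in $V$ a club $C\sub\lambda$ and a set $X\sub\lambda$ such that for all $\gamma\in C$, we have $|V_\gamma|=\gamma$, the set $V_\gamma$ is closed under $f$, and $X\cap\gamma$ codes $(V_\gamma,\in,f\rest V_\gamma,C\cap\gamma)$.

For $\xi<\lambda$ let $\xi^*=\min(C\setminus(\xi+1))$. Let $z_\xi$ be the real obtained by pulling back the structure $(\xi^*,\in,X\cap\xi^*,G\rest\xi^*)$ along the surjection $\om\to\xi^*$ which $G$ adds at coordinate $\xi^*$. By Lemma \ref{lem:stop} in $V[G]$, there is $\gamma<\lambda$ with $\vec{z}\rest\gamma$ complete. Let $K=L[\vec{z}\rest\gamma]$.

If $\xi<\gamma$ then $\xi^*$ is countable in $K$, so $\xi^*<\gamma$. Hence $\gamma\in C$ and
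\[ K=L[X\cap\gamma][G\rest\gamma].\]
Here $V_\gamma\sub L[X\cap\gamma]\sub V$, so $G\rest\gamma$ is generic over $L[X\cap\gamma]$. As $\gamma$ is a strong limit in $V$ and regular in $K$, it is inaccessible in $L[X\cap\gamma]$. So $K\sats\Sol$. Every element of $\HC^K$ has a name $\tau\in V_\gamma$, and $K$ can read off from $f(\tau)$ and $G\rest\gamma$ whether $\tau^G\in\sigma$. So $K$ is above $\sigma$.

In $V[G]$, only countably many subsets of $(2^{<\gamma})^K$ belong to $K$, so there is a $K$-generic $c\in2^\gamma$ for this forcing. Then $\HC^{K[c]}=\HC^K$. Prefixing the digit $c(\xi)$ to $z_\xi$, for each $\xi<\gamma$, gives a complete sequence which constructs $K[c]$. So $K[c]$ is a run model above $\sigma$, and it satisfies $\Coh$.
\end{proof}

\begin{lem}\label{lem:mice_cofinal}
Let $B$ be an iterable premouse modelling $\ZFC$ + ``there is a measurable cardinal'', and let $\sigma\in B$ with $\sigma\sub\HC^B$. Then there are a complete $\vec{z}\in\HC^B$ and an iterable proper class premouse $N$ such that:
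\begin{enumerate}[label=--]
\item $\univ{N}=L[\vec{z}]$, this model is above $\sigma$, and $L_{\om_1^B}[\vec{z}]\elem L[\vec{z}]$;
\item $N$ has an extender indexed in $(\om_1^N,\om_2^N)$.
\end{enumerate}
\end{lem}
\begin{proof}
By iterability, $B$ has the true sharp of each of its reals. This gives the elementarity assertion for any $\vec{z}\in\HC^B$, and shows that $B$ is correct about completeness.

By condensation, $B$ has an extender indexed in $(\om_1^B,\om_2^B)$. Fix a passive $P\pins B$ which has such an extender on its sequence, with $\sigma\in P$ and $\rho_\om^P=\om_1^B$. For $\xi<\om_1^B$, let $z_\xi$ be the full theory of $(P,\xi,\sigma)$, and let $H_\xi=\Hull^P(\{\xi,\sigma\})$ be the corresponding elementary hull. Note that $H_\xi\cap\om_1^B$ is an ordinal greater than $\xi$, so the hulls increase. By Lemma \ref{lem:stop} in $B$, there is $\gamma<\om_1^B$ such that $\vec{z}=\left<z_\xi\right>_{\xi<\gamma}$ is complete.

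Let $\pi:\bar{P}\to P$ be the uncollapse of $\bigcup_{\xi<\gamma}H_\xi$. From $\vec{z}$ we recover the transitive collapses of the $H_\xi$, the maps between them, and so their direct limit $\bar{P}$. Conversely, $\vec{z}$ is computed from $\bar{P}$ and $\pi^{-1}(\sigma)$. So $L[\vec{z}]=L[\bar{P}]$. For $\xi<\gamma$, the ordinal $H_\xi\cap\om_1^B$ is countable in $L[z_\xi]$, and hence is less than $\gamma$. Therefore
\[ \crit(\pi)=\gamma=\om_1^{\bar{P}}=\rho_\om^{\bar{P}}.\]
The largest cardinal of $P|\gamma$ is $\om$, so $P|\gamma$ is passive, and condensation gives $\bar{P}\pins P$.

Let $R$ be the least active segment of $B$ with $\bar{P}\pins R$. In $R$, the set $\bar{P}$ has size at most $\aleph_1$, so $\crit(F^R)>\OR^{\bar{P}}$. Iterating $F^R$ out of the universe shows that $N=L[\bar{P}]$, with no extenders beyond those of $\bar{P}$, is a premouse. We have $\om_1^N=\gamma$ and $\OR^{\bar{P}}<\om_2^N$. So $N$ has an extender indexed as required. Non-trivial trees on $N$ drop at once to segments of $\bar{P}$, so $N$ is iterable. Finally, acceptability gives $\HC^N=\HC^{\bar{P}}$, so $\sigma\cap\HC^N=\pi^{-1}(\sigma)\in N$.
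\end{proof}

\section{Grounds and tail definability in non-tame mice}\label{sec:grounds}

Lemmas \ref{lem:cone}, \ref{lem:Levy} and \ref{lem:mice_cofinal} will be applied in three different universes. We pass between them by genericity iteration, as in \cite{farah}, and by Woodin's $\Sigma^2_1$-absoluteness theorem (see \cite[\S3.2]{larson}):

\begin{fact}\label{fact:abs}
Let $\delta$ be a measurable Woodin cardinal. A $\Sigma^2_1$ sentence which is forced by some partial order in $V_\delta$ holds in every extension by a partial order in $V_\delta$ which satisfies $\CH$.
\end{fact}

For part \ref{item:tail} of the theorem we need one more lemma. Its analogue for a Cohen real is due to Kanovei and Lyubetsky \cite{KL}.

\begin{lem}\label{lem:small_families}
Let $N_0\sats\ZFC+\CH$ and let $c$ be $N_0$-generic for $(2^{<\om_1})^{N_0}$. In $N_0[c]$, let $\mathcal{A}\sub\mathcal{P}(\om_1)$ have size $\leq\aleph_1$ and be definable from parameters in $N_0$. Then $\mathcal{A}\sub N_0$.
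\end{lem}
\begin{proof}
Suppose not. The forcing is isomorphic to its restriction below any condition, so we may assume that there are names $\dot{Y}$ and $\langle\dot{Y}_\xi\rangle_{\xi<\om_1}$ such that the empty condition forces
\[ \dot{Y}\in\mathcal{A}\setminus N_0\quad\text{and}\quad\mathcal{A}=\{\dot{Y}_\xi\mid\xi<\om_1\}.\]
For $d\in(2^{\om_1})^{N_0}$, the pointwise sum $c+d$ modulo $2$ is generic and gives the same extension, hence the same $\mathcal{A}$. So it suffices to find $d$ with $\dot{Y}^{c+d}\neq\dot{Y}_\xi^c$ for all $\xi$.

Build $d$ in $N_0$ by initial segments, treating each pair $(p,\xi)\in2^{<\om_1}\times\om_1$ at some stage, as $\CH$ allows. At that stage, extend $p$ and the part of $d$ built so far to a common length $\alpha$. Since $\dot{Y}$ is forced to be new, there are $\eta$ and extensions $q_0,q_1$ of $p+d\rest\alpha$ deciding ``$\eta\in\dot{Y}$'' in opposite ways. Let $p'$ extend $p$ and decide ``$\eta\in\dot{Y}_\xi$''. We may take $p',q_0,q_1$ to have a common length $\beta>\alpha$. Choose $l$ such that the decision of $q_l$ differs from that of $p'$, and set $d\rest\beta=p'+q_l$. This extends $d\rest\alpha$, and $p'$ forces $\dot{Y}^{\dot{c}+d}\neq\dot{Y}_\xi^{\dot{c}}$. For each $\xi$ these conditions $p'$ are dense, so $d$ is as desired.
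\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Solovay}]
Let $B$ be a countable iterable premouse modelling $\ZFC$, with a measurable Woodin cardinal $\delta$, and let $\delta_0<\delta$ be Woodin in $B$. Every real of $V$ is generic over an iterate of $B$ at the image of $\delta_0$, and so has a sharp. Let $\psi$ be the $\Sigma^2_1$ sentence
\[ \text{``for each }\varphi\in\{\Sol,\Coh\},\text{ either }\varphi\text{ or }\neg\varphi\text{ holds on a cone''}.\]
By (D) and Lemma \ref{lem:cone}, $\psi$ holds in $V$.

Let $Z$ be a set of ordinals coding $\HC$ and a witness to $\psi$. By genericity iteration, there is a non-dropping iteration $i:B\to B'$ such that $Z$ is generic over $B'$ for the extender algebra at $i(\delta_0)$. Then $\HC^{B'[Z]}=\HC$, so $B'[Z]\sats\psi$. By elementarity, $B$ satisfies that some partial order in $V_\delta$ forces $\psi$.

Let $\lambda<\delta$ be inaccessible in $B$, and let $G\sub\Coll(\om,{<\lambda})$ be $B$-generic. Since $B[G]\sats\CH$, Fact \ref{fact:abs} in $B$ gives $B[G]\sats\psi$. By Lemma \ref{lem:Levy}, neither $\neg\Sol$ nor $\neg\Coh$ holds on a cone in $B[G]$. Therefore
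\[ B[G]\sats\text{``}\Sol\wedge\Coh\text{ holds on a cone''}.\]
This statement is $\Sigma^2_1$ too, and $B\sats\CH$. By Fact \ref{fact:abs} again, it holds in $B$. Let $\sigma\in B$ witness it, and let $N$ be given by Lemma \ref{lem:mice_cofinal} for $\sigma$. Then
\[ \univ{N}\sats\Sol\wedge\Coh.\]
This gives part \ref{item:Coh}. It also gives part \ref{item:Sol}, the measurability being Solovay's theorem \cite{solovay}.

For part \ref{item:tail}, write $\univ{N}=N_0[c]$ as in $\Coh$. Then $N_0\sats\CH$, and $N_0$ contains every countable sequence of ordinals of $N$. We have $\mm^N\notin N_0$. For otherwise $c$ would be definable from parameters in $N_0$, by (\ref{eqn:HOD_m}), and so would belong to $N_0$, by homogeneity. Premice of height $\om_1$ have canonical codes as subsets of $\om_1$, so the first assertion of part \ref{item:tail} follows from Lemma \ref{lem:small_families}.

Finally, let $E$ be the first extender of $N$ indexed above $\om_1^N$, so $\lh(E)<\om_2^N$. The subsets of $\om_1^N$ measured by $E$ are those in $N|\lh(E)$. They form a family of size $\aleph_1$ in $N$ which is definable from $E$ and contains the code for $\mm^N$. By Lemma \ref{lem:small_families}, $E$ is not definable from parameters in $N_0$. Hence neither is $\es^N\rest[\om_1^N,\OR)$.
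\end{proof}

\section*{Questions}

\begin{enumerate}
\item Which is the least mouse modelling $\ZFC$ + ``$V\neq\HOD_x$ for every real $x$''?

It is non-tame by \cite{odle}, and is no higher than the mouse of Theorem \ref{tm:main}. We have not located it within this interval.

\item Let $M\sats\ZFC$ be a mouse with no segment satisfying ``there is a Woodin limit of Woodins''. Does $\univ{M}$ satisfy ``$V=\HOD_s$ for some $s\in{}^\om\OR$''?

By Corollary \ref{cor:main}, one cannot in general take $s\in{}^\om\om_1$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{farah} I.~Farah. The extender algebra and $\Sigma^2_1$-absoluteness. In \emph{Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Volume IV}. Cambridge University Press, 2020.

\bibitem{FMW} Q.~Feng, M.~Magidor and W.~H.~Woodin. Universally Baire sets of reals. In \emph{Set Theory of the Continuum}. Springer, 1992.

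\bibitem{KL} V.~Kanovei and V.~Lyubetsky. Countable OD sets of reals belong to the ground model. \emph{Archive for Mathematical Logic}, 57:285--298, 2018.

\bibitem{KS} A.~S.~Kechris and R.~M.~Solovay. On the relative consistency strength of determinacy hypotheses. \emph{Transactions of the AMS}, 290:179--211, 1985.

\bibitem{larson} P.~B.~Larson. \emph{The Stationary Tower}. University Lecture Series 32. AMS, 2004.

\bibitem{MS} D.~A.~Martin and R.~M.~Solovay. A basis theorem for $\Sigma^1_3$ sets of reals. \emph{Annals of Mathematics}, 89:138--159, 1969.

\bibitem{long} I.~Neeman. \emph{The Determinacy of Long Games}. De Gruyter, 2004.

\bibitem{detLR} I.~Neeman. Determinacy in $L(\RR)$. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem{sealing} G.~Sargsyan and N.~Trang. Sealing from iterability. \emph{Transactions of the AMS, Series B}, 8, 2021.

\bibitem{sile} R.~Schindler and J.~R.~Steel. The self-iterability of $L[E]$. \emph{Journal of Symbolic Logic}, 74(3):751--779, 2009.

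\bibitem{inherit} F.~Schlutzenberg. A premouse inheriting strong cardinals from $V$. \emph{Annals of Pure and Applied Logic}, 171(9), 2020.

\bibitem{defE} F.~Schlutzenberg. The definability of the extender sequence $\es$ from $\es\rest\aleph_1$ in $L[\es]$. \emph{Journal of Symbolic Logic}, 89(2):427--459, 2024.

\bibitem{odle} F.~Schlutzenberg. Ordinal definability in $L[\es]$. \emph{Journal of Symbolic Logic}, 91(2):489--537, 2026. arXiv:2012.07185.

\bibitem{star} F.~Schlutzenberg. $\star$-translation for Varsovian models. arXiv:2602.08184, 2026.

\bibitem{solovay} R.~M.~Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Annals of Mathematics}, 92:1--56, 1970.

\bibitem{localKc} J.~R.~Steel. Local $K^c$ constructions. \emph{Journal of Symbolic Logic}, 72(3):721--737, 2007.

\bibitem{dmatm} J.~R.~Steel. Derived models associated to mice. In \emph{Computational Prospects of Infinity, Part I}. World Scientific, 2008.

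\bibitem{dmt} J.~R.~Steel. The derived model theorem. In \emph{Logic Colloquium 2006}. Cambridge University Press, 2009.

\bibitem{outline} J.~R.~Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}. Springer, 2010.

\end{thebibliography}
\end{document}
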